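\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\st}{\circledast}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
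\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Non-geometric Rigid Tensor Structures on Derived Categories of Smooth Projective Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every Fourier--Mukai partner of a smooth projective variety $X$, whether a variety or a stack, defines a rigid tensor triangulated structure on $\Perf X$. We show that the converse fails in every positive characteristic. We construct rigid symmetric structures whose Balmer spectrum is a smooth projective variety of dimension less than $\dim X$, and which come from no algebraic stack. The variety $X$ can be rational, or have trivial canonical bundle; the smallest example is a threefold in characteristic three. Over the complex numbers, a quantum version of the construction makes the derived category of the Fermat mirror quintic a rigid monoidal category with no nontrivial thick ideals and no braiding.
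\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{Background}

By Balmer's theorem \cite{Bal}, a variety $Y$ is the spectrum of the tensor triangulated category $(\Perf Y,\otimes^{\mathbb L}_{\OO_Y})$. The Fourier--Mukai partners of a smooth projective variety $X$ can therefore be regarded as certain tensor triangulated structures (\textbf{tt-structures}) on the one category $\Perf X$. Ito \cite{Ito} glued their spectra inside Matsui's triangular spectrum \cite{Mat}, and asked for a categorical description of the tt-structures that arise in this way. Among his candidates are the \textbf{almost geometric} structures, whose spectrum is a smooth projective variety, and the \textbf{Serre-geometric} ones, whose Serre functor is multiplication by an invertible object.

There are positive results under further hypotheses. Toledo Castro \cite{Tol} studies varieties with big canonical or anticanonical bundle. Rho \cite{Rho} recognizes $\Perf Y$ among rigid tt-categories by conditions which include that the unit generates locally and has a noetherian endomorphism ring concentrated in degree zero.

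The non-geometric tt-structures on $\Perf X$ discussed in \cite{Ito} come from quiver representations \cite{LS}. They fail an obvious test: they are not \textbf{rigid}, that is, some objects have no dual. Rigid structures need not come from varieties either, since the McKay correspondence \cite{BKR} provides orbifold partners. These are still geometric in a wider sense, and their spectra have dimension $\dim X$. This leaves the following question.

\begin{question}\label{q:main}
Let $X$ be a smooth projective variety. Is every rigid tt-structure on $\Perf X$ the tensor product of perfect complexes on some algebraic stack? Does its spectrum at least have dimension $\dim X$?
\end{question}

\subsection*{Overview}

\subsubsection*{Symmetric structures}

We answer both parts of Question \ref{q:main} in the negative, in every positive characteristic.

\begin{theorem}[Theorem \ref{thm:wild}, Example \ref{ex:basic}]\label{thm:A}
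Let $k$ be an algebraically closed field of characteristic $p>0$ and let $d\geq3$ be a power of $p$. Consider the smooth projective variety
\[
X_d=\{u_1x_1^d+\dots+u_dx_d^d=0\}\subset\bP^{d-1}_u\times\bP^{d-1}_x
\]
of dimension $2d-3$. There is a tt-structure $\st$ on $\Perf X_d$, with unit $\OO_{X_d}$, such that:
\begin{enumerate}
\item $\st$ is rigid, and the Serre functor is multiplication by a $\st$-invertible object;
\item $\Spec_\st\Perf X_d\cong\bP^{d-1}$ as ringed spaces;
\item there is no exact monoidal functor $(\Perf X_d,\st)\to\Perf K$ for any field $K$, so $\st$ comes from no algebraic stack;
\item $\Spc_\st\Perf X_d$ is disjoint from the triangular spectrum.
\end{enumerate}
\end{theorem}

For example, in characteristic $3$ the threefold $X_3$ acquires the spectrum $\bP^2$. The rank two bundle pulled back from $\Omega_{\bP^2_x}(1)$ becomes invertible, and its cube is a line bundle placed in cohomological degree one. The phenomenon is not confined to rational varieties.

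\begin{theorem}[Theorem \ref{thm:cy}]\label{thm:B}
In every positive characteristic there are smooth projective varieties $X$ with $\omega_X\cong\OO_X$, and rigid tt-structures on $\Perf X$ coming from no algebraic stack, whose spectra are smooth projective varieties $U$ with $\dim X-\dim U$ arbitrarily large.
\end{theorem}

\subsubsection*{Monoidal structures in characteristic zero}

For odd $p$, the Grothendieck rings of these structures have no homomorphism to $\Z$. By an argument of Deligne, this cannot happen for enhanced symmetric structures in characteristic zero (Proposition \ref{prop:deligne}). A version of the construction does survive there if one gives up commutativity.

\begin{theorem}[Theorem \ref{thm:quantum}, Example \ref{ex:quintic}]\label{thm:C}
Let $Y$ be the mirror quintic threefold over $\mathbb C$ obtained from the Fermat quintic as a $(\Z/5)^3$-Hilbert scheme. Then $\Perf Y$ has a rigid monoidal structure, exact in each variable, whose only thick two-sided ideals are $0$ and $\Perf Y$. It has no braiding, and no exact monoidal functor to $\Perf K$ for any field $K$.
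\end{theorem}

These are existence theorems, not a classification. They do not settle the conjectures of \cite{Ito}, which concern symmetric structures in characteristic zero. Ito's two definitions include the standing assumption that the spectrum lies in the triangular spectrum. The structures of Theorem \ref{thm:A} satisfy all the other requirements of both definitions and violate that assumption at every point.

\subsubsection*{Method and earlier work}

Orlov \cite{Orl} identifies the derived category of a Calabi--Yau hypersurface with the graded singularity category of its cone. If the equation is a primitive element of a Hopf algebra, then finite length modules on the cone can be tensored together. In characteristic $p$ the equation $\sum u_ix_i^d$ is primitive. It defines a non-reduced hypersurface, but the family of all these hypersurfaces has a smooth total space. We apply Orlov's equivalence to the family.

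The ingredients are known. Khovanov \cite{Kho} studied the tensor structure on the graded stable category of $k[x]/(x^p)$ and its analogue for Taft algebras; see also \cite{Qi}. The hypersurfaces $\sum u_ix_i^p=0$ and their quantum analogues are used in support theory in \cite{Ben,AI,NP}. Smooth varieties fibred in them are the wild hypersurface bundles of Mori and Saito \cite{MS}. Our classification of ideals is a relative graded form of results of Takahashi and Stevenson \cite{Tak,Ste}, proved with Koszul complexes in the manner of \cite{CI}. What appears to be new is that these tensor products live on the derived categories of smooth projective varieties.

\section{Preliminaries}

The ground field $k$ is algebraically closed, and categories are $k$-linear. A \textbf{tt-structure} on a triangulated category is a symmetric monoidal structure that is exact in each variable. A monoidal category is \textbf{rigid} if all objects have left and right duals. An \textbf{ideal} is a thick subcategory closed under multiplication by arbitrary objects on both sides. We write $(-)^\natural$ for idempotent completion. Quotients by ideals and idempotent completions inherit monoidal structures, symmetries and rigidity.

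The spectrum $\Spc_\otimes\T$ of a tt-category is its space of prime ideals. It becomes a ringed space $\Spec_\otimes\T$ by sheafifying the presheaf that sends an open set $U$ to the endomorphism ring of $\one$ in $\T/\bigcap_{\mathfrak p\in U}\mathfrak p$. The \textbf{triangular spectrum} $\Spc_\vartriangle\T$ consists of the thick subcategories $\mathfrak p$ for which there is a smallest thick subcategory strictly containing $\mathfrak p$.

We use the following two results.

\begin{theorem}[Thomason \cite{Tho}]\label{thm:thomason}\
\begin{enumerate}
\item If $E,E'$ are perfect complexes on a noetherian scheme and $\Supp E\subset\Supp E'$, then $E$ lies in the ideal generated by $E'$.
\item If $\mathcal B$ is a triangulated category and $t\in\mathcal B^\natural$, then $t\oplus t[1]$ is isomorphic to an object of $\mathcal B$.
\end{enumerate}
\end{theorem}

A \textbf{support datum} on a tt-category $\T$ assigns to each object $t$ a closed subset $s(t)$ of a space $U$. It is required that $s(0)=\emptyset$, $s(\one)=U$, $s(t[1])=s(t)$, that direct sums go to unions and tensor products to intersections, and that the support of a cone of $t\to t'$ lies in $s(t)\cup s(t')$. For $Z\subset U$ put $\T_Z=\{t\mid s(t)\subset Z\}$.

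\begin{theorem}[Balmer {\cite[Theorem 5.2]{Bal}}]\label{thm:balmer}
Let $s$ be a support datum with values in a noetherian scheme $U$. Suppose that $Z\mapsto\T_Z$ is a bijection from specialization-closed subsets of $U$ to radical ideals, with inverse $\I\mapsto\bigcup_{t\in\I}s(t)$. Then $u\mapsto\{t\mid u\notin s(t)\}$ is a homeomorphism $U\to\Spc_\otimes\T$.
\end{theorem}

\section{Torsion modules on a family of Calabi--Yau cones}

No new tensor product appears in this section. We describe the derived category of a family of Calabi--Yau hypersurfaces by torsion modules, and classify its thick subcategories that are stable under regrading.

\begin{notation}\label{not:setup}
Fix an integer $d\geq3$, a smooth quasi-projective variety $U$, and an abelian group $\Lambda$ with a surjection $\wt\colon\Lambda\to\Z$ with finite kernel. ``Graded'' means $\Lambda$-graded, $M(\lambda)_\mu=M_{\lambda+\mu}$, and an element of degree $\lambda$ has \textbf{weight} $\wt\lambda$. For $m\in\Z$ we write $M_m$ and $M_{\geq m}$ for the parts of weight $m$ and of weight at least $m$. The weights of a complex are those of its cohomology.

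Let $V$ be a graded vector bundle on $U$ of rank $d$ and weight $1$. Let $\LL\subset\Sym^dV$ be a graded line subbundle, of degree $c\in\Lambda$. Put
\[
\A=\Sym V/(\LL),\qquad C=\Spec_U\A\smallsetminus(\text{zero section}),\qquad
\pi\colon\X=[C/\Spec k[\Lambda]]\to U.
\]
\textbf{We assume that $C$ is smooth over $k$}, though not over $U$. Each $\A_m$ is a vector bundle, and $\pi$ is proper, flat and surjective. When $\Lambda=\Z$, the stack $\X$ is a hypersurface of relative degree $d$ in a $\bP^{d-1}$-bundle over $U$.

Let $\D$ be the bounded derived category of coherent graded $\A$-modules and $\PP\subset\D$ the subcategory of perfect complexes. Let $\D_\tors\subset\D$ consist of the complexes with finitely many weights, and put $\PP_\tors=\PP\cap\D_\tors$. A graded complex of $\OO_U$-modules is regarded as a \textbf{trivial} $\A$-complex by letting $V$ act by zero.
\end{notation}

\begin{construction}\label{con:koszul}
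Let $\mathcal K=\A\otimes\bigwedge^\bullet V$ be the Koszul dg algebra of $\A\otimes V\to\A$. It computes $\A\otimes^{\mathbb L}_{\Sym V}\OO_U$, so its cohomology is
\begin{equation}\label{eq:koszul}
H^0(\mathcal K)=\OO_U,\qquad H^{-1}(\mathcal K)=\LL,
\end{equation}
in weights $0$ and $d$. In particular $\mathcal K\in\PP_\tors$. Let $\mathcal J\to\A$ be the fibre of $\A\to\mathcal K$. It is built from the modules $\A\otimes\bigwedge^iV$ with $i\geq1$. The cone $\mathcal C_m$ of $\mathcal J^{\otimes_\A m}\to\A$ is an iterated extension of the complexes $\mathcal J^{\otimes_\A i}\otimes_\A\mathcal K$ with $0\le i<m$, so it also lies in $\PP_\tors$.
\end{construction}

\begin{lemma}\label{lem:factor}
Let $M\in\D$ and $N\in\D_\tors$. For $m\gg0$, every morphism $M\to N$ factors through $M\to M\otimes_\A\mathcal C_m$.
\end{lemma}

\begin{proof}
The functor $(-)_{\geq a}$ is exact and maps naturally to the identity. Hence there is no nonzero morphism from a complex with weights $\geq a$ to one with weights $<a$. For large $m$, all weights of $M\otimes_\A\mathcal J^{\otimes m}$ exceed those of $N$.
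\end{proof}

The next statement is Orlov's theorem \cite{Orl}; for families, compare \cite{BDFIK}. We repeat his argument to obtain the form we need.

\begin{proposition}\label{prop:orlov}
There is an equivalence $\Psi\colon\D/\PP\simeq\Perf\X$ such that:
\begin{enumerate}
\item $\Psi(E\otimes M)\cong\pi^*E\otimes\Psi(M)$ for $E\in\Perf U$, and $\Psi$ commutes with graded $\OO_U$-automorphisms of $\A$;
\item $\Psi\big(\A(\lambda)/\A(\lambda)_{\geq1}\big)\cong\OO_\X(\lambda)$ whenever $\wt\lambda\geq0$, compatibly with multiplication by $V$; in particular $\Psi(\OO_U)\cong\OO_\X$;
\item $\Psi(M)$ vanishes over an open set $U'\subset U$ if and only if $M|_{U'}$ is perfect.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $R\Gamma_+$ for local cohomology along the zero section. Let $\W\subset\D$ consist of the $M$ with weights $\geq1$ such that $R\Gamma_+M$ has weights $\leq0$. Restriction to $\X$ is an equivalence $\W\simeq D^b(\operatorname{coh}\X)=\Perf\X$. Its inverse sends $F$ to $\bigoplus_{\wt\lambda\geq1}R\pi_*F(\lambda)$, which is coherent over $\A$ by Serre's theorems.

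Since $\A$ is Gorenstein, $M^\vee=R\mathcal Hom_\A(M,\A)$ is a duality on $\D$. Write $(-)^\dagger$ for the graded derived $\OO_U$-dual and put $\mathcal N=\LL\otimes(\det V)^{-1}$, which has weight $0$. The two-term resolution of $\A$ over $\Sym V$ gives $R\Gamma_+\A\cong\mathcal N\otimes\A^\dagger[1-d]$. Therefore
\[
R\Gamma_+M\cong R\mathcal Hom_\A(M^\vee,R\Gamma_+\A)\cong\mathcal N\otimes(M^\vee)^\dagger[1-d].
\]
So $M\in\W$ if and only if $M$ has weights $\geq1$ and $M^\vee$ has weights $\geq0$.

Let $\PP_{\leq0}$ and $\PP_{\geq1}$ be the triangulated subcategories generated by the $\A\otimes E$, where $E$ is a graded perfect complex on $U$ with weights $\leq0$, respectively $\geq1$. The two conditions just found say that $\Hom(\PP_{\leq0},M)=0$ and $\Hom(M,\PP_{\geq1})=0$.

If $a$ is the lowest weight of $M\in\D$, then $M_a$ is perfect on $U$ and the cone of $\A\otimes M_a\to M$ has weights $>a$. Repeating this step gives a triangle $P\to M\to M'$ with $P\in\PP_{\leq0}$ and $M'$ of weights $\geq1$. Apply the same procedure to $(M')^\vee$ and dualize. We get a triangle $M''\to M'\to Q$ with $Q\in\PP_{\geq1}$ and $(M'')^\vee$ of weights $\geq0$. As $Q$ has weights $\geq1$, we have $M''\in\W$. Thus there is a semiorthogonal decomposition
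\[
\D=\langle\PP_{\geq1},\W,\PP_{\leq0}\rangle.
\]
If $M$ is perfect, then $M\otimes^{\mathbb L}_\A\OO_U$ has finitely many weights, and each step of the procedure removes the lowest one. By the graded Nakayama lemma, the two outer categories generate $\PP$. Hence $\W\to\D/\PP$ is an equivalence.

Define $\Psi$ as the composite $\D/\PP\simeq\W\simeq\Perf\X$ followed by $[-1]$. The category $\W$ is compatible with $E\otimes-$, with automorphisms, and with restriction to open subsets of $U$. This gives (i) and (iii). If $\wt\lambda\geq0$, then $R\Gamma_+\A(\lambda)$ has weights $\leq0$, so $\A(\lambda)_{\geq1}\in\W$. This module restricts to $\OO_\X(\lambda)$, and in $\D/\PP$ it is isomorphic to $(\A(\lambda)/\A(\lambda)_{\geq1})[-1]$. This gives (ii).
\end{proof}

\begin{proposition}\label{prop:torsion}
The functor $\Psi$ induces an equivalence
\[
\T:=(\D_\tors/\PP_\tors)^\natural\simeq\Perf\X.
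\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:factor}, every morphism from an object of $\PP$ to an object of $\D_\tors$ factors through $\PP_\tors$. By Verdier's criterion, $\D_\tors/\PP_\tors\to\D/\PP$ is fully faithful. Its image in $\Perf\X$ contains $\pi^*E\otimes\OO_\X(\lambda)$ for all $E\in\Perf U$ and $\wt\lambda\geq0$. The Koszul complex is exact on $\X$, so the same holds for every $\lambda$. These objects generate $\Perf\X$ as a thick subcategory, because $C$ is quasi-affine over $U$.
\end{proof}

\begin{notation}
For $t\in\T$ put $s(t)=\pi(\Supp\Psi t)$, a closed subset of $U$. Let $\iota\colon\Perf U\to\T$ send $E$ to the trivial complex $E$ of degree $0$. Then $\Psi\iota\cong\pi^*$, so $s(\iota E)=\Supp E$. A thick subcategory of $\T$ is \textbf{stable} if it is preserved by $E\otimes_{\OO_U}-$ for every $E\in\Perf U$ and by every regrading $(\lambda)$. We write $\langle t\rangle$ for the stable thick subcategory generated by $t$.
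\end{notation}

By Proposition \ref{prop:orlov}(iii), the set $s(N)$ of a torsion complex $N$ is the locus where $N$ is not perfect. Hence each $\T_Z$ is stable. The key step is the following.

\begin{lemma}\label{lem:key}
For every $t\in\T$ there is $E\in\Perf U$ with $\langle t\rangle=\langle\iota E\rangle$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:thomason}(ii) we may assume that $t=N\in\D_\tors$. Clearly $N\otimes_\A\mathcal K\in\langle N\rangle$. By Lemma \ref{lem:factor}, $N$ is a summand of some $N\otimes_\A\mathcal C_m$, which lies in $\langle N\otimes_\A\mathcal K\rangle$. So we may replace $N$ by the dg $\mathcal K$-module $M=N\otimes_\A\mathcal K$.

Suppose that the weights of $M$ lie in $[a,b]$. The action map $\mathcal K\otimes_{\OO_U}M_a\to M$ is a map of dg $\mathcal K$-modules and an isomorphism in weight $a$. Its source lies in $\PP_\tors$ and, by \eqref{eq:koszul}, has weights in $\{a,a+d\}$. Its cone is therefore a dg $\mathcal K$-module, isomorphic to $M$ in $\T$, with weights in $[a+1,\max(b,a+d)]$. After finitely many steps we may assume that the weights of $M$ lie in an interval $[a,a+d-1]$.

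Now consider the action and the augmentation
\[
M\longleftarrow\bigoplus_{j=a}^{a+d-1}\mathcal K\otimes_{\OO_U}M_j\longrightarrow\bigoplus_{j=a}^{a+d-1}M_j,
\]
where the complex on the right is trivial. For $0<m<d$, the part $\mathcal K_m$ is a bounded acyclic complex of vector bundles. So both maps become quasi-isomorphisms of $\A$-complexes after dividing by the parts of weight $\geq a+d$. Thus $M$ is isomorphic to a finite sum $\bigoplus_\lambda(\iota E_\lambda)(-\lambda)$, and we take $E=\bigoplus E_\lambda$.
\end{proof}

\begin{proposition}\label{prop:stable}
The map $Z\mapsto\T_Z$ is a bijection from specialization-closed subsets of $U$ to stable thick subcategories of $\T$, with inverse $\I\mapsto\bigcup_{t\in\I}s(t)$.
\end{proposition}

\begin{proof}
In Lemma \ref{lem:key} we have $s(t)=\Supp E$. Theorem \ref{thm:thomason}(i) then shows that $s(t)\subset s(t')$ implies $t\in\langle t'\rangle$. Let $\I$ be stable and $Z=\bigcup_{t'\in\I}s(t')$. If $s(t)\subset Z$, then the finitely many generic points of $s(t)$ lie in $s(t')$ for a single $t'\in\I$, so $t\in\I$. Hence $\I=\T_Z$. Conversely, $Z$ is recovered from $\T_Z$ because every closed subset of $U$ has the form $s(\iota E)$.
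\end{proof}

\section{Rigid structures from primitive equations}

\subsection{Construction}

Let $\E$ be the exact category of graded $\A$-modules that are vector bundles of finite rank over $\OO_U$. Then $D^b(\E)\simeq\D_\tors$. Indeed, the truncations $M\to M/M_{\geq m}$ identify $\D_\tors$ with the bounded derived category of torsion modules. Every torsion module is a quotient of an object $(\A/\A_{\geq m})\otimes E$ of $\E$, and so has a finite resolution in $\E$, since $U$ is regular.

\begin{definition}\label{def:product}
A \textbf{product} on $\E$ is a rigid monoidal structure $\st$ that lifts the tensor product of graded vector bundles and has the following property. If $E\in\E$ is concentrated in one degree, then each of the functors $E\st-$ and $-\st E$ is isomorphic to $E\otimes_{\OO_U}\theta^*(-)$ for some graded $\OO_U$-automorphism $\theta$ of $\A$.
\end{definition}

\begin{proposition}\label{prop:product}
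A product on $\E$ induces a rigid monoidal structure $\st$ on $\T\simeq\Perf\X$, exact in each variable and with unit $\OO_\X$. It is symmetric if the product is. Moreover:
\begin{enumerate}
\item a thick subcategory is an ideal if and only if it is preserved by the functors $E\st-$ and $-\st E$ of Definition \ref{def:product};
\item if $c\in d\Lambda$, there is no exact monoidal functor $\T\to\Perf K$ for any field $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
The product and the duals are exact on $\E$, so they extend to bounded complexes and make $\D_\tors$ rigid monoidal. Filtering by weight shows that the objects concentrated in one degree generate $\D_\tors$ as a triangulated category. Multiplication by such an object preserves perfect complexes. Hence $\PP_\tors$ is an ideal, the structure descends to $\T$, and (i) holds.

For (ii), write $c=d\lambda$ and let $g$ be $\OO_U$ placed in degree $\lambda$, an invertible object. Let $L$ be the line bundle $\LL$ with its grading forgotten. Since $\mathcal K$ vanishes in $\T$, formula \eqref{eq:koszul} gives
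\begin{equation}\label{eq:root}
g^{\st d}\st\iota L\cong\one[-2].
\end{equation}
Suppose that $\varphi\colon\T\to\Perf K$ is exact and monoidal. The kernel of $\varphi\iota$ is a prime ideal of $\Perf U$, so it consists of the complexes vanishing at some point $u$. Write $L=\OO_U(D_1-D_2)$ with effective divisors $D_1,D_2$ avoiding $u$. This shows that $\varphi\iota L\cong K$. The invertible object $\varphi g$ is $K[m]$ for some $m\in\Z$. Now \eqref{eq:root} gives $dm=-2$, which is impossible for $d\geq3$.
\end{proof}

\subsection{Wild hypersurface bundles}

\begin{construction}\label{con:frobenius}
Let $k$ have characteristic $p>0$, let $d=p^a\geq3$, and let $\Lambda=\Z$. The $d$-th powers of local sections of $V$ span a subbundle $V^{(d)}\subset\Sym^dV$, the $a$-th Frobenius pullback of $V$. Suppose that $\LL\subset V^{(d)}$. We then call the smooth variety $X=\X$ a \textbf{wild hypersurface bundle} over $U$. Each geometric fibre of $\pi$ is a hyperplane of $\bP^{d-1}$ with multiplicity $d$.

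For $M,N\in\E$, let a local section $v$ of $V$ act on $M\otimes_{\OO_U}N$ by $v\otimes1+1\otimes v$. Then $v^d$ acts by $v^d\otimes1+1\otimes v^d$, so $\LL$ acts by zero. This defines an object $M\st N$ of $\E$. The usual associativity and symmetry maps are $\A$-linear. The dual bundle of $M$, on which $v$ acts by minus its transpose, is a dual object. We obtain a symmetric product, for which all the automorphisms $\theta$ are the identity.
\end{construction}

We can now prove the main theorem.

\begin{theorem}\label{thm:wild}
Let $\pi\colon X\to U$ be a wild hypersurface bundle over a smooth projective variety. Then $\Perf X$ has a rigid tt-structure $\st$, with unit $\OO_X$, such that:
\begin{enumerate}
\item $\pi^*E\st F\cong\pi^*E\otimes^{\mathbb L}_{\OO_X}F$ for $E\in\Perf U$, and the Serre functor is multiplication by a $\st$-invertible object;
\item $\Spec_\st\Perf X\cong U$ as ringed spaces, and $\dim U=\dim X-(d-2)$;
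\item there is no exact monoidal functor $(\Perf X,\st)\to\Perf K$ for any field $K$, and $(\Perf X,\st)$ is not equivalent to $(\Perf\mathcal Y,\otimes^{\mathbb L}_{\OO_{\mathcal Y}})$ for any algebraic stack $\mathcal Y$;
\item $\Spc_\st\Perf X\cap\Spc_\vartriangle\Perf X=\emptyset$;
\item if $p$ is odd, there is no ring homomorphism $(K_0(X),\st)\to\Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
The structure is given by Construction \ref{con:frobenius} and Proposition \ref{prop:product}.

(i) The first claim is Proposition \ref{prop:orlov}(i). By adjunction, $\omega_X$ is the pullback of a line bundle on $U$. So $\omega_X[\dim X]$ is $\st$-invertible, and multiplication by it is the Serre functor.

(ii) By Proposition \ref{prop:product}(i), the ideals are exactly the stable thick subcategories. Given $t$ and $t'$, choose $E$ and $E'$ as in Lemma \ref{lem:key}. Then $t\st t'$ and $\iota(E\otimes E')$ generate the same ideal, so $s(t\st t')=s(t)\cap s(t')$. Thus $s$ is a support datum and every $\T_Z$ is radical. Proposition \ref{prop:stable} and Theorem \ref{thm:balmer} identify $U$ with the spectrum, through $u\mapsto\mathfrak p_u=\{t\mid u\notin s(t)\}$.

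For an open set $U'\subset U$, the ideal $\bigcap_{u\in U'}\mathfrak p_u$ consists of the complexes on $X$ that vanish on $\pi^{-1}U'$. The quotient by it is $\Perf\pi^{-1}U'$, in which the unit has endomorphism ring $\Gamma(\pi^{-1}U',\OO_X)$. So the structure sheaf of the spectrum is $\pi_*\OO_X$. This equals $\OO_U$, because $X$ is a relative hypersurface in a projective bundle with fibres of dimension $d-1\geq2$.

(iii) The first claim is Proposition \ref{prop:product}(ii), with $c=d$. A nonempty algebraic stack has a point with values in a field $K$, and pullback to that point is an exact monoidal functor to $\Perf K$. This gives the second claim.

(iv) For $x\in X$ put $\mathfrak s_x=\{F\mid x\notin\Supp F\}$. Then $\mathfrak p_u=\bigcap_{x\in\pi^{-1}(u)}\mathfrak s_x$. Each $\mathfrak s_x$ here is strictly larger than $\mathfrak p_u$. Indeed, the fibre has positive dimension, so it has a closed point $x'\neq x$. The structure sheaf of the closure of $x'$ in $X$ lies in $\mathfrak s_x$ and not in $\mathfrak p_u$. A point of the triangular spectrum is never an intersection of strictly larger thick subcategories.

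(v) The module $Q=\Sym V/(V^{(d)})$ belongs to $\E$. Locally it is the quotient of $\A$ by a regular sequence, so it is perfect and vanishes in $\T$. Let $g$ be $\OO_U$ placed in weight $1$. Filtering $Q$ by weight gives
\[
\sum_j[\iota Q_j]\,[g]^j=0\ \text{ in }K_0(\T),\qquad\text{while}\qquad
\sum_j\operatorname{rank}(Q_j)\,z^j=(1+z+\dots+z^{d-1})^d.
\]
A ring homomorphism to $\Z$ sends $[g]$ to $\pm1$. It sends $[\iota Q_j]$ to the rank of $Q_j$, because classes of rank zero in $K_0(U)$ are nilpotent. Since $d$ is odd, the relation becomes $d^d=0$ or $1=0$, a contradiction.
\end{proof}

\section{Examples}

\subsection{Rational varieties}

\begin{example}\label{ex:basic}
Let $U=\bP^{d-1}_u$ and $V=\bigoplus_i\OO_Ux_i$. Let $\LL=\OO_U(-1)$ be the tautological subbundle of $\bigoplus_i\OO_Ux_i^d$. The resulting hypersurface is $X_d$. It is a $\bP^{d-2}$-bundle over $\bP^{d-1}_x$, hence smooth and rational. Theorem \ref{thm:wild} now gives Theorem \ref{thm:A}.

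Here is an explicit invertible object. The module $\A(1)/\A(1)_{\geq1}$ is an extension of $g^{-1}$ by $\one^{\oplus d}$. By Proposition \ref{prop:orlov}(ii), $\Psi(g^{-1})$ is the cone of $(x_1,\dots,x_d)\colon\OO^{\oplus d}\to\OO(1)$. That is, $\Psi(g^{-1})=R[1]$, where $R$ is the pullback of $\Omega_{\bP^{d-1}_x}(1)$. So the bundle $R$, of rank $d-1$, is $\st$-invertible, and \eqref{eq:root} reads
\[
R^{\st d}\cong\pi^*\OO_{\bP^{d-1}_u}(-1)[2-d].
\]
\end{example}

\begin{example}\label{ex:pullback}
If $f\colon U\to\bP^{d-1}_u$ is a smooth morphism from a projective variety, then $X_d\times_{\bP^{d-1}}U$ is a wild hypersurface bundle over $U$. Taking $U=\bP^{d-1}\times\bP^m$ gives rational examples in all dimensions $\geq2d-3$. In characteristic $3$ there are therefore examples in every dimension $\geq3$.
\end{example}

\subsection{Varieties with trivial canonical bundle}

We use the families of supersingular abelian varieties of Moret-Bailly \cite{MB}, in the higher-dimensional form studied by R\"ossler and Schr\"oer \cite{RS}.

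\begin{theorem}\label{thm:cy}
For every power $d\geq3$ of $p$ there is a wild hypersurface bundle $X\to U$ of degree $d$ with $U$ projective and $\omega_X\cong\OO_X$. For $d=p$ one can take $\dim X=3p-3$ and $\dim U=2p-1$.
\end{theorem}

\begin{proof}
Write $P=\bP^{d-1}_u$, and let $A$ be the $d$-th power of a supersingular elliptic curve. The bracket and the $p$-th power map on $\Lie A\cong k^d$ vanish. So $\OO_P(-1)\subset\Lie A\otimes\OO_P$ is the Lie algebra of a finite flat subgroup scheme $H\subset A\times P$ of height one. The quotient $B=(A\times P)/H$ is an abelian scheme over $P$. It is projective, being finite over $A^{(p)}\times P$. For a quotient of height one there is an exact sequence
\[
0\to\Lie H\to\Lie A\otimes\OO_P\to\Lie(B/P)\to\operatorname{Fr}_P^*\Lie H\to0.
\]
Hence $\det\Lie(B/P)=\OO_P(1-p)$, and $\omega_{B/P}$ is the pullback of $\OO_P(p-1)$.

Let $U$ be the fibre product over $P$ of $(d-1)/(p-1)$ copies of $B$, and put $X=X_d\times_PU$ as in Example \ref{ex:pullback}. Then $\omega_{X/X_d}$ is the pullback of $\OO_P(d-1)$. By adjunction, $\omega_{X_d}$ is the pullback of $\OO_P(1-d)$. Thus $\omega_X$ is trivial.
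\end{proof}

Together with Theorem \ref{thm:wild} this proves Theorem \ref{thm:B}, since $\dim X-\dim U=d-2$.

\section{Characteristic zero and the mirror quintic}

\subsection{An obstruction to symmetric examples}

The growth argument of Deligne \cite{Del} shows why Theorem \ref{thm:wild}(v) needs positive characteristic.

\begin{proposition}\label{prop:deligne}
Let $X$ be a smooth projective variety in characteristic zero. Let $\st$ be a rigid tt-structure on $\Perf X$ that comes from a symmetric monoidal stable $\infty$-category. Then there is a ring homomorphism $(K_0(X),\st)\to\Z$.
\end{proposition}

\begin{proof}
Traces of identity maps are additive on triangles \cite{May}. Composing them with an algebra homomorphism $\End(\one)\to k$ gives a ring homomorphism $\delta\colon K_0(X)\to k$. We show that $\delta(t)\in\Z$ for every object $t$.

Let $G$ generate $\Perf X$ as a thick subcategory. Choose $N$ such that both $\one$ and $G\st t$ are summands of iterated extensions of at most $N$ shifts of $G$. By induction, $t^{\st n}$ is a summand of an iterated extension of at most $N^{n+1}$ shifts of $G$. So $\dim\End(t^{\st n})$ grows at most exponentially, and $k[S_n]\to\End(t^{\st n})$ has a kernel for large $n$. Hence some Schur functor annihilates $t$. The value of $\delta$ on this Schur functor is a nonzero multiple of $\prod(\delta(t)+j-i)$, the product being over the boxes $(i,j)$ of the Young diagram. Thus $\delta(t)$ is an integer.
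\end{proof}

\subsection{Quantum products}

Let $k=\mathbb C$, let $d\geq3$, and let $q$ be a primitive $d$-th root of unity. The identity $(a+b)^d=a^d+b^d$ now holds when $ba=qab$. This is the basis of Taft algebras and quantum linear spaces \cite{AS}. We need a variant in which the coordinates $x_i$ still commute with one another.

\begin{construction}\label{con:quantum}
Let $\Lambda$ be generated by $e_1,\dots,e_d$, each of weight $1$, with relations $de_i=e_1+\dots+e_d$ for all $i$. In Notation \ref{not:setup}, take $U$ to be a point and
\[
\A=\mathbb C[x_1,\dots,x_d]/(x_1^d+\dots+x_d^d),\qquad\deg x_i=e_i,\qquad c=de_1.
\]
The group $\Gamma=\Hom(\Lambda,\mu_d)$ is $\{\gamma\in\mu_d^{\,d}\mid\gamma_1\cdots\gamma_d=1\}$. We have $\X=[F_d/G]$, where $F_d\subset\bP^{d-1}$ is the Fermat hypersurface and $G=\Gamma/\mu_d\cong(\Z/d)^{d-2}$. This is the mirror orbifold of Greene and Plesser \cite{GP}.

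Define $\alpha_i,\beta_j\in\Gamma$ by
\[
\alpha_i(e_j)=q^{-\delta_{i1}},\qquad\beta_j(e_i)=q^{\delta_{ij}-\delta_{i1}}.
\]
They do lie in $\Gamma$, since $\prod_j\alpha_i(e_j)=1=\prod_i\beta_j(e_i)$. On $H=\A\rtimes\Gamma$, where $\gamma x_i=\gamma(e_i)x_i\gamma$, put
\[
\Delta(\gamma)=\gamma\otimes\gamma,\qquad\Delta(x_i)=a_i+b_i,\qquad a_i=x_i\otimes\alpha_i,\quad b_i=\beta_i\otimes x_i.
\]
The $a_i$ commute with each other, as do the $b_j$, and
\[
b_ja_i=\beta_j(e_i)\,\alpha_i(e_j)^{-1}\,a_ib_j=q^{\delta_{ij}}a_ib_j.
\]
So the elements $\Delta(x_i)$ commute and $\Delta(x_i)^d=x_i^d\otimes1+1\otimes x_i^d$. Therefore $\Delta$ is well defined, and it makes $H$ a bialgebra. Being generated by invertible group-like elements and skew-primitive elements, $H$ is a pointed Hopf algebra with bijective antipode. The antipode sends $x_i$ to $-\beta_i^{-1}x_i\alpha_i^{-1}$.

A graded $\A$-module is an $H$-module, with $\gamma$ acting in degree $\lambda$ by $\gamma(\lambda)$. Tensor products and both duals of finite-dimensional graded modules are again graded modules. This gives a rigid monoidal structure $\st$ on $\E$.
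\end{construction}

\begin{lemma}\label{lem:twist}
Let $\mathbb C_\lambda$ be the one-dimensional module of degree $\lambda$, and let $\sigma$ be the autoequivalence of $\E$ that multiplies the action of $x_1$ by $q$. There are natural isomorphisms
\[
\mathbb C_\lambda\st M\cong\sigma^{\wt\lambda}M(-\lambda),\qquad M\st\mathbb C_\lambda\cong\sigma^{-\wt\lambda}M(-\lambda).
\]
In particular $\st$ is a product in the sense of Definition \ref{def:product}.
\end{lemma}

\begin{proof}
The two products are $M(-\lambda)$ with the action of $x_i$ multiplied by $\beta_i(\lambda)$, respectively $\alpha_i(\lambda)$. Rescaling by an element $\gamma\in\Gamma$ is isomorphic to the identity functor, through the action of $\gamma$ on $M$. So rescaling by an element of $\mu_d^{\,d}$ depends, up to natural isomorphism, only on the product of its entries. Finally, $\prod_i\beta_i(\lambda)=q^{\wt\lambda}$ and $\prod_i\alpha_i(\lambda)=q^{-\wt\lambda}$.
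\end{proof}

\begin{theorem}\label{thm:quantum}
The category $\Perf[F_d/G]$ has a rigid monoidal structure, exact in each variable and with unit $\OO$, such that:
\begin{enumerate}
\item its only ideals are $0$ and the whole category;
\item there are objects $g,t$ with $g\st t\not\cong t\st g$;
\item it has no exact monoidal functor to $\Perf K$ for any field $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Existence and (iii) follow from Lemma \ref{lem:twist} and Proposition \ref{prop:product}.

For (ii), take $g=\mathbb C_{e_1}$. Conjugation by $g$ is $\sigma^2$. By Proposition \ref{prop:orlov}(i), this functor is induced by the automorphism of $[F_d/G]$ that multiplies $x_1$ by $q^{\pm2}$. That automorphism multiplies the invariant function $x_1\cdots x_d/x_2^d$ by $q^{\pm2}\neq1$. So we may take for $t$ the skyscraper sheaf of a general point.

For (i), Proposition \ref{prop:stable} says that $0$ and $\T$ are the only stable thick subcategories. By Proposition \ref{prop:product}(i) and Lemma \ref{lem:twist}, the ideals are the thick subcategories preserved by all the functors $\sigma^{\pm\wt\lambda}\circ(\lambda)$. Let $\I$ be an ideal other than $0$ and $\T$. Then $\sigma^2\I=\I$, and $\sigma\I$ is also an ideal. Both $\I\cap\sigma\I$ and the thick subcategory generated by $\I$ and $\sigma\I$ are $\sigma$-invariant ideals, hence stable. So the former is $0$ and the latter is $\T$.

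Let $a\in\I$ and $b\in\sigma\I$. The dual $a^*$ is a summand of $a^*\st a\st a^*$, so it lies in $\I$. Then $b\st a^*\in\I\cap\sigma\I=0$, and
\[
\Hom(a,b)=\Hom(\one,b\st a^*)=0.
\]
Likewise $\Hom(b,a)=0$. Therefore $\T=\I\oplus\sigma\I$. Since $\End(\one)=\mathbb C$, the unit lies in one of the two summands. That summand is then all of $\T$, a contradiction.
\end{proof}

\begin{example}\label{ex:quintic}
The group $G$ acts faithfully on $F_d$ and preserves its holomorphic volume form. In dimension at most three, \cite[Theorem 1.2]{BKR} states that for such an action the $G$-Hilbert scheme $Y$ is a crepant resolution of $F_d/G$, and that $\Perf Y\simeq\Perf[F_d/G]$. For $d=4$ the variety $Y$ is a K3 surface. For $d=5$ it is the Fermat member of the mirror quintic family, and we obtain Theorem \ref{thm:C}.
\end{example}

We end with two problems that the construction leaves open. All our symmetric examples have $\dim X\geq2p-3$, and their spectra have dimension greater than $\frac12\dim X$.

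\begin{question}
Let $X$ be a smooth projective variety of positive dimension in characteristic $p$.
\begin{enumerate}
\item If $p$ is large compared with $\dim X$, does every rigid tt-structure on $\Perf X$ have a spectrum of dimension $\dim X$?
\item Can the spectrum of a rigid tt-structure on $\Perf X$ be a single point?
\end{enumerate}
\end{question}

\end{document}
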